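# Adaptive search without differential privacy: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Feng, Li, Song, Woodruff and Zhang showed how to make an oblivious search data structure withstand $T$ adaptive queries, each having at most $s$ valid answers. Their reduction builds $\widetilde O(s\sqrt T)$ copies, runs $\widetilde O(s)$ of them per query, and rests on four theorems of differential privacy. We give a short self-contained proof of a stronger statement. The algorithm tries random copies and returns the first answer it gets. It builds $\widetilde O(\sqrt{sT})$ copies and runs $O(\log(T/\delta))$ of them per query, where $\delta$ is the failure probability. The analysis uses only Vandermonde's identity and the inequalities of Jensen and Markov. The same lemma also gives their adaptive regression theorem.

## 1. Introduction

### The problem

Fix a dataset $U$ of $n$ points. Each query $v$ has a set $f_v(U)\subseteq U$ of valid answers, and $Y_U$ is a set of queries called yes-instances. We are given a randomized data structure $\mathcal A$ with preprocessing time $\mathcal T_{\rm prep}$, space $\mathcal S_{\rm space}$ and query time $\mathcal T_{\rm query}$. For every *fixed* query $v$:

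- **(H1)** With probability 1, $\mathcal A$ returns a subset of $f_v(U)$, possibly empty.
- **(H2)** If $v\in Y_U$, this subset is nonempty with probability at least $9/10$.

A computationally unbounded adversary chooses $v_1,\dots,v_T$, each after seeing the earlier answers, subject to $|f_{v_t}(U)|\le s$, where $s\ge1$. An answer to $v_t$ is *correct* if it is a point of $f_{v_t}(U)$, or if it is $\bot$ ("nothing") and $v_t\notin Y_U$. Queries outside $Y_U$ may have valid answers, as happens in approximate near neighbor search.

The main theorem of Feng et al. [1, Theorem 1.5] assumes in addition that membership in $f_v(U)$ can be tested in time $O(\mathcal T_{\rm query})$. It gives an algorithm that answers all queries correctly with probability $1-\delta-1/\mathrm{poly}(n)$. Preprocessing time and space grow by a factor $\widetilde O(s\sqrt T)$, and query time by a factor $\widetilde O(s)$. Throughout, $\widetilde O$ hides factors polylogarithmic in the parameters.

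We prove the following statement, which implies theirs.

**Theorem 1.** *Assume (H1) and (H2). Let $\delta\in(0,1)$ and*
$$\ell=\lceil\log_2(2T/\delta)\rceil,\qquad m=\big\lceil 2\sqrt{(s+1)T\ell}\,\big\rceil+4\ell .$$
*The following algorithm answers all $T$ queries correctly with probability at least $1-\delta$.*

> **Preprocessing.** Build $2m$ independent copies of $\mathcal A$.
>
> **Query.** Up to $\ell$ times, run a freshly drawn, uniformly random copy on the query. As soon as a copy returns a nonempty set, output its first point. If none does, output $\bot$.

*Its preprocessing time is $\widetilde O(\sqrt{sT})\,\mathcal T_{\rm prep}$, its space is $\widetilde O(\sqrt{sT})\,\mathcal S_{\rm space}$, and its query time is $O(\ell)\,\mathcal T_{\rm query}$. The amortized cost per query is $\widetilde O(\sqrt{s/T})\,\mathcal T_{\rm prep}+O(\ell)\,\mathcal T_{\rm query}$.*

### Previous work

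**The privacy proof.** The proof in [1] follows Hassidim et al. [2] and Beimel et al. [3] in treating the random seeds of the copies as a private database. It imports four results:

1. privacy of the noisy arg-max;
2. amplification of privacy by subsampling;
3. advanced composition;
4. the theorem that privacy implies generalization.

It then shows that some valid point gets enough votes to beat the noise. Finally, it develops an order-statistics sampler to avoid generating $n$ noise variables per query. I know of no other published proof of the black-box theorem.

**Near neighbors.** Andoni, Haris, Kelman and Onak [4] construct robust near neighbor structures from fair sampling and differential privacy, some with no dependence on $s$. Those results use the structure of the near neighbor problem and do not apply to an arbitrary $\mathcal A$.

**Subsampling.** The closest work in method is Blanc's [5], on adaptive data analysis. He showed that about $\sqrt{Nq}$ samples support $N$ adaptive queries, if each query reads one random sample and has $q$ possible outcomes. No noise needs to be added.

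His proof builds on Feldman and Steinke [6]. It defines a leave-many-out notion of KL stability and verifies it by comparison with a smoothed random half of the sample. It composes these bounds into a mutual information bound, which controls the expected bias. High probability then comes from a generalization of Shaltiel's direct product theorem.

Given the algorithm above, one could derive Theorem 1 from Blanc's results up to logarithmic factors, but the work would then lie in that chain. I borrow two of his ideas: sampling can replace noise, and a smoothed half-sample is the right comparison. I use none of his results.

### What is new

The main contribution is Lemma 2 and its proof. A single averaging step lets one random half of the seeds account for the entire transcript while the other half serves as an independent test set. This gives an exponential tail bound directly. It needs no stability notion, composition theorem, information theory or direct product theorem.

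The application to search also simplifies the algorithm and improves its bounds:

| | Feng et al. [1] | Theorem 1 |
|---|---|---|
| Copies built | $\widetilde O(s\sqrt T)$ | $\widetilde O(\sqrt{sT})$ |
| Copies run per query | $O(s\log^2(nT/\delta))$ | at most $\lceil\log_2(2T/\delta)\rceil$ |
| Output rule | sparse noisy arg-max, then membership test | first point found |
| Failure probability | $\delta+1/\mathrm{poly}(n)$ | $\delta$ |

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a separate application of the lemma to regression.

## 2. A Chernoff bound that survives probing

Let $r=(r_1,\dots,r_{2m})$ be independent *seeds* drawn from a distribution $\mu$ on a set $\Omega$. An analyst who does not see the seeds makes at most $N$ adaptive *probes*. In a probe, the analyst chooses a function $\varphi$ on $\Omega$ with at most $q$ values and is told $\varphi(r_i)$. The index $i\in[2m]$ is fresh, uniform and hidden.

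At the end, the analyst names a set $B\subseteq\Omega$ with $\mu(B)\le p$. Let $Z=|\{i:r_i\in B\}|$.

**Lemma 2.** *For every $\lambda\ge1$,*
$$\mathbb E\,\lambda^{Z/2}\ \le\ e^{Nq/m}\,(1-p+p\lambda)^m .$$

Thus $Z/2$ obeys the Chernoff bound for $m$ independent trials, up to the factor $e^{Nq/m}$.

**Proof.** Fix the analyst's coins, and pad with constant probes so that there are exactly $N$ probes. The analyst is now a decision tree of depth $N$ with at most $q$ children per node. A leaf is a sequence of replies $y=(y_1,\dots,y_N)$. It determines the functions $\varphi_1,\dots,\varphi_N$ and the set $B$.

For a leaf $y$, seeds $r$ and a set $H\subseteq[2m]$, put
$$c_j(H)=|\{i\in H:\varphi_j(r_i)=y_j\}|,\qquad z(H)=|\{i\in H:r_i\in B\}|.$$
Write $c_j$ and $z$ when $H=[2m]$, and let $\bar H$ be the complement of $H$. Define
$$P(y)=\prod_{j=1}^N\frac{c_j}{2m},\qquad W_H(y)=\prod_{j=1}^N\frac{c_j(H)+1}{m}.$$
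Given $r$, the analyst reaches $y$ with probability $P(y)$. Therefore
$$\mathbb E\,\lambda^{Z/2}=\sum_y\mathbb E_r\big[\lambda^{z/2}P(y)\big].\tag{1}$$

*Step 1: split the seeds at random.* Fix $y$ and $r$, and let $H$ be a uniformly random $m$-element subset of $[2m]$. We claim that
$$\lambda^{z/2}P(y)\ \le\ \mathbb E_H\big[\lambda^{z(\bar H)}\,W_H(y)\big].\tag{2}$$
We may assume that every $c_j$ is positive, since otherwise $P(y)=0$. By $\frac{c+1}{a+1}\binom ca=\binom{c+1}{a+1}$ and Vandermonde's identity,
$$\mathbb E_H\,\frac{c_j+1}{c_j(H)+1}
=\frac{\sum_{a\ge0}\binom{c_j+1}{a+1}\binom{2m-c_j}{m-a}}{\binom{2m}{m}}
\le\frac{\binom{2m+1}{m+1}}{\binom{2m}{m}}=\frac{2m+1}{m+1}<2 .$$
Jensen's inequality gives $\mathbb E_H\ln(c_j(H)+1)\ge\ln(c_j/2)$. Also $\mathbb E_H\,z(\bar H)=z/2$. Adding up,
$$\mathbb E_H\ln\big(\lambda^{z(\bar H)}W_H(y)\big)\ \ge\ \ln\big(\lambda^{z/2}P(y)\big),$$
and Jensen's inequality again gives (2).

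*Step 2: the halves are independent.* Now fix $H$ with $|H|=m$. For a fixed leaf $y$, the weight $W_H(y)$ depends only on the seeds in $H$. The count $z(\bar H)$ depends only on the other seeds, and it is binomial with parameters $m$ and $\mu(B)\le p$. Hence
$$\sum_y\mathbb E_r\big[\lambda^{z(\bar H)}W_H(y)\big]\ \le\ (1-p+p\lambda)^m\ \mathbb E_r\sum_yW_H(y).\tag{3}$$
At any internal node of the tree, the counts $c_j(H)$ of the children sum to $m$. So their factors $(c_j(H)+1)/m$ sum to at most $1+q/m$. Summing from the leaves to the root gives
$$\sum_yW_H(y)\le(1+q/m)^N\le e^{Nq/m}.\tag{4}$$
Substitute (2) into (1), then apply (3) and (4) for each $H$. ∎

## 3. Proof of Theorem 1

The costs are immediate from the algorithm, so we prove correctness.

Let $r_1,\dots,r_{2m}$ be the random seeds of the copies. Let $\varphi_v(\xi)$ be the first point that $\mathcal A$ returns on $v$ with seed $\xi$, or $\bot$ if it returns nothing. By (H1), $\varphi_v$ takes values in $f_v(U)\cup\{\bot\}$. Running a random copy on one of the adversary's queries is therefore a probe with $q=s+1$.

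Fix a round $t$. An analyst can simulate both the adversary and the algorithm up to the choice of $v_t$, using at most $N=T\ell$ probes. Let this analyst name
$$B=\{\xi:\varphi_{v_t}(\xi)=\bot\}\ \text{ if }v_t\in Y_U,\qquad B=\emptyset\ \text{ otherwise}.$$
By (H2), $\mu(B)\le1/10$. By the choice of $m$, we have $Nq/m\le m/4$. Lemma 2 with $\lambda=9$ and Markov's inequality give
$$\Pr[Z\ge m]\ \le\ e^{m/4}\,(1.8/3)^m\ \le\ e^{-m/4}\ \le\ 2^{-\ell},$$
since $0.6<e^{-1/2}$ and $m\ge4\ell$.

The answer in round $t$ is wrong only if all $\ell$ draws of that round hit seeds in $B$. These draws are fresh. Given the seeds and the past, this event has probability $(Z/2m)^\ell$, which is at most $2^{-\ell}$ when $Z<m$. So round $t$ fails with probability at most $2\cdot2^{-\ell}\le\delta/T$. A union bound over $t$ finishes the proof. ∎

### Remarks on the model

*Null sets.* Hypothesis (H1) holds only almost surely. Once the adversary's coins are fixed, only finitely many queries can arise from replies in $f_v(U)\cup\{\bot\}$. It therefore suffices to discard one null set of seeds.

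*Query-time coins.* If $\mathcal A$ tosses coins during a query, regard its seed as containing an independent block of coins for each round, generated when needed. A copy drawn twice in one round is not rerun, since its reply is known to be $\bot$. The function $\varphi_v$ then also depends on the round, and the proof is unchanged.

*Updates.* Lemma 2 lets each probe depend on the whole history. So the proof also covers adaptive updates applied to all copies, such as deleting each returned point, provided (H1) and (H2) hold after every fixed sequence of updates.

### Near neighbors

For $(c,R)$-approximate near neighbor search in $\mathbb R^d$, the valid answers are the data points within distance $cR$ of the query. The yes-instances are the queries with a data point within distance $R$.

Theorem 1.6 of [1] assumes that the ball of radius $cR$ around each data point meets at most $s$ other such balls. The balls around the valid answers to $v$ all contain $v$, so $|f_v(U)|\le s+1$.

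Locality-sensitive hashing [7] with exponent $\rho$ satisfies (H1) and (H2). It has preprocessing time $\widetilde O(n^{1+\rho}d)$, query time $\widetilde O(n^\rho d)$, and space $\widetilde O(n^{1+\rho}+n^\rho d)$ besides the shared dataset. Theorem 1 thus gives [1, Theorem 1.6] with $\sqrt{sT}$ in place of $s\sqrt T$, and with query time $\widetilde O(n^\rho d)$ in place of $\widetilde O(sn^\rho d)$.

## 4. The regression theorem

The second problem in [1] is least squares. A matrix $U\in\mathbb R^{n\times d}$ and a vector $b\in\mathbb R^n$ receive $T$ adaptive additive updates $v_1,\dots,v_T$. After each update, let $x^*$ minimize $\|Ux-b\|$ in the Euclidean norm, and let $\mathrm{OPT}$ be the minimum.

As in [1, Theorem 1.8], assume that for a constant $\gamma>0$, in every round:

- $U$ has condition number $\sigma_{\max}/\sigma_{\min}\le\kappa$;
- all entries of $U$, $b$ and $x^*$ lie in $[-n^\gamma,n^\gamma]$;
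- $\mathrm{OPT}\ge n^{-\gamma}$.

Below, $\mathrm{nnz}$ counts nonzero entries and $\omega$ is the matrix multiplication exponent.

**Theorem 3.** *For $\alpha,\delta\in(0,1)$ there is an algorithm that, with probability at least $1-\delta$, outputs in every round a vector $g$ with $\|Ug-b\|\le(1+\alpha)\mathrm{OPT}$. It has:*

- *preprocessing time $\widetilde O\big(\sqrt{Td}\,(\mathrm{nnz}(U)+\mathrm{nnz}(b)+d^3+d^2\kappa^2/\alpha)\big)$;*
- *update time $\widetilde O\big(\sqrt{Td}\,(\mathrm{nnz}(v_t)+d^3+d^2\kappa^2/\alpha)\big)$;*
- *space $\widetilde O(\sqrt T\,d^{2.5}\kappa^2/\alpha)$;*
- *query time $\widetilde O(d^{\omega+1}\kappa^2/\alpha)$.*

Each bound is at most the corresponding one in [1, Theorem 1.8], which has $\kappa^2/\alpha^2$ where we have $\kappa^2/\alpha$.

We find coordinate-wise medians by binary search with sampled votes, as in [5]. The per-coordinate sketching guarantee proved in [1] is not needed, because coordinate-wise medians are already robust in the Euclidean norm. That observation is known in robust aggregation (see [8]), and we prove the form we use.

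### The oblivious sketch

We use two standard properties of CountSketch and of the subsampled randomized Hadamard transform (SRHT); see [9–12].

1. With $O(d^2)$ and $\widetilde O(d)$ rows respectively, each preserves all squared norms in a fixed $(d+1)$-dimensional subspace within a factor $1\pm\frac14$, with any desired constant probability below 1.
2. If $\Pi$ is either sketch with $h$ rows, then $\mathbb E(\langle \Pi u,\Pi u'\rangle-\langle u,u'\rangle)^2=O(\|u\|^2\|u'\|^2/h)$ for fixed $u,u'$.

For $\varepsilon\in(0,1)$, let $S$ be a CountSketch with $O(d^2+d/\varepsilon)$ rows followed by an independent SRHT with $\widetilde O(d/\varepsilon)$ rows. It is stored in $\widetilde O(d^2+d/\varepsilon)$ words and applied to a vector $u$ in time $\widetilde O(\mathrm{nnz}(u)+d^2+d/\varepsilon)$.

Let $x(S)$ minimize $\|S(Ux-b)\|$, with $x(S)=0$ if $SU$ is rank deficient. For fixed $(U,b)$, with probability at least $199/200$,
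$$\|U(x(S)-x^*)\|^2\le\varepsilon\,\mathrm{OPT}^2.\tag{5}$$

This is the usual sketch-and-solve argument [9]. Let $Q$ have orthonormal columns spanning the columns of $U$, and let $\eta=b-Ux^*$, so that $Q^\top\eta=0$. At both stages, apply property 1 to the span of $Q$ and $\eta$, and property 2 to each column of $Q$ paired with $\eta$. With large enough constants, Markov's inequality shows that with probability at least $199/200$,
$$\sigma_{\min}(SQ)^2\ge\tfrac12\qquad\text{and}\qquad\|Q^\top S^\top S\eta\|^2\le\tfrac\varepsilon4\|\eta\|^2 .$$
Then (5) follows from $U(x(S)-x^*)=Q(Q^\top S^\top SQ)^{-1}Q^\top S^\top S\eta$.

### Proof of Theorem 3

Set
$$\varepsilon=\frac{\alpha}{32\kappa^2},\qquad L=\Big\lceil\log_2\frac{4d\,n^{3\gamma+1/2}}{\sqrt\alpha}\Big\rceil,\qquad \ell=\Big\lceil32\ln\frac{2TdL}{\delta}\Big\rceil,$$
$$N=TdL\ell,\qquad m=\big\lceil2\sqrt{2N}+4\ln(2T/\delta)\big\rceil=\widetilde O(\sqrt{Td}).$$

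*Algorithm.* Draw independent sketches $S_1,\dots,S_{2m}$, and maintain $S_iU$ and $S_ib$ by linearity. To compute coordinate $g_j$, start from the interval $[-n^\gamma,n^\gamma]$ and halve it $L$ times, as follows.

At the midpoint $\theta$, draw $\ell$ fresh uniform indices $i$. Each votes for the upper half if $x(S_i)_j\ge\theta$, and for the lower half otherwise. Keep a half that has at least $\ell/2$ votes. Let $g_j$ be the midpoint of the final interval $I_j$.

*Costs.* Each copy takes $\widetilde O(d^2/\varepsilon)$ words. Preprocessing and updates apply each $S_i$ to at most $d+1$ columns. A query solves $dL\ell=\widetilde O(d)$ sketched problems, each in time $\widetilde O(d^\omega/\varepsilon)$. These give the stated bounds.

*Most sketches are good.* Each vote is a probe with $q=2$, and there are $N$ votes in all. Fix a round, and call a sketch *good* if it satisfies (5) for the current $(U,b)$. Let $B$ be the set of sketches that are not good. Lemma 2 with $p=1/200$ and $\lambda=9$ gives
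$$\Pr[Z\ge m/2]\le e^{m/4}\big(1.04/\sqrt3\big)^m\le e^{-m/4}\le\frac{\delta}{2T}.$$
So, except with probability $\delta/2$, more than $3/4$ of the sketches are good in every round.

*The votes are representative.* By Hoeffding's inequality, a half favored by less than $3/8$ of all the sketches is kept with probability at most $e^{-\ell/32}$. Except with probability $\delta/2$, this happens in none of the $TdL$ halvings.

*Accuracy.* Assume both conclusions hold, and fix a round. Let $D_j$ be the distance from $x_j^*$ to $I_j$, and suppose $D_j>0$. Since $x_j^*$ lies in the initial interval, the endpoint of $I_j$ nearest to $x_j^*$ was the midpoint in some halving. At least $3/8$ of the sketches favored the half that was kept. So at least $(\frac38-\frac14)\cdot2m=m/4$ good sketches satisfy $|x(S_i)_j-x_j^*|\ge D_j$. Summing squares over $j$ and using (5),
$$\frac m4\sum_jD_j^2\ \le\sum_{i\text{ good}}\|x(S_i)-x^*\|^2\ \le\ \frac{2m\,\varepsilon\,\mathrm{OPT}^2}{\sigma_{\min}^2}.$$
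Each $I_j$ has length $w=2n^\gamma2^{-L}$, so $|g_j-x_j^*|\le D_j+w$. Also $\sigma_{\max}\le\sqrt{nd}\,n^\gamma$. Hence
$$\|U(g-x^*)\|\le\kappa\sqrt{8\varepsilon}\,\mathrm{OPT}+\sigma_{\max}\sqrt d\,w
\le\frac{\sqrt\alpha}2\,\mathrm{OPT}+\frac{\sqrt\alpha}2\,n^{-\gamma}\le\sqrt\alpha\,\mathrm{OPT}.$$
By Pythagoras, $\|Ug-b\|^2=\mathrm{OPT}^2+\|U(g-x^*)\|^2\le(1+\alpha)\mathrm{OPT}^2$. ∎
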